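\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{observ}{Observation}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\bparagraph}[1]{\smallskip\noindent{\textbf{#1.}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\scl}{sc}

\begin{document}

\title{On the Ramsey Numbers of Semi-Linear and\\ One-Dimensional Semi-Algebraic Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The semi-algebraic Ramsey problem asks how many points force a clique of size $s$ or an independent set of size $n$ in a hypergraph defined by boundedly many polynomial inequalities. We show that for triples the answer is $\binom{s+n-4}{s-2}^{\Theta(1)}$ whenever the points lie on a line or the inequalities are linear. This proves the off-diagonal conjecture of Conlon, Fox, Pach, Sudakov, and Suk in both settings. For $m$ linear inequalities and every even uniformity $r\ge4$ we show that the diagonal Ramsey number is $2^{\Theta(n^{(r-2)m/2}\log n)}$.
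\end{abstract}

\section{Introduction}
Let $R_r^{d,D,m}(s,n)$ be the Ramsey number of $r$-uniform hypergraphs defined on points of $\mathbb R^d$ by $m$ polynomials of degree at most $D$. Alon et al.~\cite{APPRS} proved that it is polynomial for graphs. Conlon, Fox, Pach, Sudakov, and Suk~\cite{CFPSS} proved $R_3^{d,D,m}(n,n)\le 2^{n^{O(1)}}$ and conjectured that $R_3^{d,D,m}(s,n)$ is polynomial in $n$ for fixed $s$ (see also~\cite{Suk}). For points on a line they obtained the quasi-polynomial bound $2^{(\log n)^{O(1)}}$. Jin and Tomon~\cite{JT} later disproved the conjecture with a construction that uses higher dimension and non-linear polynomials, which left the cases $d=1$ and $D=1$ open. In the linear case, addressing a problem of Tomon~\cite{Tomon}, they also proved
\[
2^{\Omega(n^{\lfloor r/2\rfloor-1})}\le R_r^{d,1,m}(n,n)\le 2^{O(n^{4r^2m^2})}\qquad(r\ge4),
\]
with the upper bound valid for $r=3$ as well. Bukh and Matou\v sek~\cite{BM} and Adibelli and Tomon~\cite{AT} bounded the tower height for $d=1$ and for bounded $D$, respectively.

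We settle both open cases of the conjecture and determine the semi-linear exponent for $r=3$ and for all even $r\ge4$. First, we lower the exponent $4r^2m^2$ to $\lceil (r-2)m/2\rceil$, up to a factor $\log n$ (Theorem~\ref{thm:upper}). We then give constructions that match this bound, including the logarithm, when $r$ is even or $m=1$ (Theorem~\ref{thm:lower}). For odd $r\ge5$ and $m\ge2$ we locate the exponent only up to an additive $O(\min(r,m))$. Finally, we refine the iteration for triples and obtain the main result (Theorem~\ref{thm:main}): if $d=1$ or $D=1$, then the Ramsey number is at most a constant power of the Erd\H os--Szekeres cups--caps number. In particular, it is $2^{\Theta(n)}$ on the diagonal.

The upper bounds adapt the method by which Markin~\cite{Markin} found logarithmic agreement subtrees in phylogenetic trees. He aligns the leaf orders by the Erd\H os--Szekeres theorem and then removes leaves one at a time at a controlled cost. The process can be blocked only by a \emph{pair} of spines running in opposite directions, and the same phenomenon halves our exponent. He then saves a $\log\log n$ factor by repaying each expensive step with a whole block of leaves supplied by a weaker theorem. We use this idea in Section~\ref{sec:main}. The reduction of a linear function to one dominant summand follows Jin and Tomon~\cite{JT}. The constructions are variants of Erd\H os--Hajnal stepping-up (see~\cite{GRS}), whose semi-algebraic use goes back to~\cite{CFPSS,JT}.

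\section{Preliminaries}
All vertex sets are finite and linearly ordered, and all tuples are increasing. We write $Y<Y'$ if every element of $Y$ precedes every element of $Y'$. Logarithms are binary. The constants in our results depend only on $r$, $D$, and $m$.

\bparagraph{Semi-algebraic hypergraphs}
An $r$-uniform hypergraph is \emph{semi-algebraic of complexity $(d,D,m)$} if its vertices form a sequence of points in $\mathbb R^d$, and whether $(x_1,\dots,x_r)$ is an edge depends only on the signs of $m$ polynomials in $x_1,\dots,x_r$ of degree at most $D$. It is \emph{semi-linear} if $D=1$. Then $R_r^{d,D,m}(s,n)$ is the least $N$ such that every such hypergraph on $N$ vertices has a clique of size $s$ or an independent set of size $n$. A vertex set is \emph{homogeneous} if each of the $m$ polynomials has constant sign on its tuples. Such a set is a clique or an independent set. For $K\ge1$ put
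\[
g_K(n):=\begin{cases} n^{(K+1)/2}& K\text{ odd},\\ n^{K/2}\log n& K\text{ even}.\end{cases}
\]

\bparagraph{Known tools}
A partial order on $N$ elements has a chain or an antichain of size $\sqrt N$. Any $N$ reals contain a constant or strictly monotone subsequence of length $N^{1/3}$~\cite{ES}. We say that we \emph{refine} a set when we pass from $N$ elements to at least $cN^c$ of them, for a constant $c>0$. Boundedly many refinements form a single refinement.

\begin{prop}[Alon et al.~\cite{APPRS}; see also~\cite{CFPSS}]\label{prop:graphs}
If the pairs of a sequence of points receive boundedly many colors, and each color class is semi-algebraic of bounded complexity, then the sequence can be refined to a monochromatic one.
\end{prop}

\section{General upper bound}\label{sec:upper}
\begin{theorem}\label{thm:upper}
Let $r\ge3$ and $K=(r-2)m$. Every $r$-uniform hypergraph of complexity $(d,1,m)$ on at least $2^{Cg_K(n)}$ vertices has a homogeneous set of size $n$, where $C=C(r,m)$ and $n\ge2$.
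\end{theorem}

\bparagraph{Set up}
Let $\eps:=1/(2r)$. We use tuples $(x_0,\dots,x_{r+1})$ with two auxiliary end points. A \emph{term at position} $i\in\{0,\dots,r\}$ is an expression $A(x_{i+1})-A(x_i)$, where $A$ is a strictly increasing function on the vertices. A \emph{group} is a non-empty set of terms at distinct positions. It is \emph{settled} on $Y$ if it has a term $T^*$ such that each of its other terms is at most $\eps T^*$ on all tuples from $Y$.

\begin{lemma}\label{lem:group}
Given a linear function $F(x_1,\dots,x_r)$, one can refine the vertex set and find a group of at most $r-1$ terms with the following property. If the group is settled on $Y$, then $F$ has constant sign on $Y$ with its first and last elements removed.
\end{lemma}
\begin{proof}
Write $F=\sum_i f_i(x_i)$ and $S=\sum_i f_i$. Refine so that $S$ has constant sign and $|S|$ is monotone. Reversing the order if necessary, assume that $|S|$ is non-decreasing. With $G_i=f_{i+1}+\dots+f_r$ we have
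\begin{equation}\label{eq:abel}
F=S(x_1)+\sum_{i=1}^{r-1}\big(G_i(x_{i+1})-G_i(x_i)\big).
\end{equation}
Refine so that each $G_i$ is constant or strictly monotone, and discard the constant ones. Each remaining difference has a fixed sign, and its absolute value is a term $T_i$. It suffices to make one fixed summand of \eqref{eq:abel} at least $r$ times as large as every other one in absolute value. (When the sign of $F$ is already constant, any single term serves as the group.) If $S=0$, take the group of all $T_i$.

Let $S\neq0$. For each $i$, the relation ``$x<y$ and $|G_i(y)-G_i(x)|>\eps|S(x)|$'' is a partial order. Refine to an antichain, or to every $4r^2$-th element of a chain. As $|S|$ is non-decreasing, we obtain either $T_i\le\eps|S(x_i)|$ on all tuples or $|S(x_i)|\le\eps T_i$ on all tuples. If the latter holds for some $i$, then $|S(x_1)|\le\eps T_i$, and the group of all $T_i$ again works.

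Otherwise, classify the vertices by $\lfloor\log|S|\rfloor$. Refine either to one class or to representatives of alternate non-empty classes. In the first case $T_i\le2\eps|S(x_1)|$ for all $i$, so the sign of $F$ is constant. In the second case $T_0:=|S(x_1)|-|S(x_0)|$ is a term with $T_0\le|S(x_1)|\le2T_0$. Since $T_1\le\eps|S(x_1)|$, the group consisting of $T_0$ and the $T_i$ with $i\ge2$ works.
\end{proof}

The \emph{excess} of a family of groups is the number of terms minus the number of groups. For $n\ge r+2$, let $N_K(n)$ be the least number of vertices that guarantees an $n$-set on which all groups of a family of excess at most $K$ are settled. Thus $N_0(n)=n$. By convention, $N_{-1}(n):=r+2$.

\begin{lemma}\label{lem:peel}
For $K\ge1$ we have $N_K(n)\le L^{2n}+1$, where $L=4r^2K^2N_{K-2}(n)$.
\end{lemma}
\begin{proof}
We may assume that the excess is positive. Identify the vertices with $0,\dots,L^{2n}$ and start from the interval $I=[0,L^{2n}]$.

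\bparagraph{Iteration description}
Cut $I=[u,v]$ into $L$ pieces of equal length, with consecutive pieces sharing an end point. A piece $[e,e']$ is \emph{right-good} if
\begin{equation}\label{eq:good}
A(e')-A(e)<\eps\big(B(v)-B(e')\big)
\end{equation}
whenever $B$ defines the last term of a group and $A$ defines another term of that group. It is \emph{left-good} if $A(e')-A(e)<\eps(B(e)-B(u))$ whenever $B$ defines the first term of a group and $A$ defines another of its terms. If some piece is right-good, record $e'$ and replace $I$ by that piece. Otherwise, if some piece is left-good, record $e$ and replace $I$ by that piece. If no piece is good, stop.

\bparagraph{Many iterations}
Suppose that $2n$ iterations succeed. By symmetry, assume that $n$ of them use right-good pieces. By \eqref{eq:good}, the points recorded at these iterations strictly decrease. Take a tuple of these points and a group whose last term has position $i$. Let $x_i=e'$ be recorded for the piece $[e,e']$ of $[u,v]$. Then $x_0,\dots,x_i\in[e,e']$ and $x_{i+1}\ge v$. Hence \eqref{eq:good} shows that the last term settles the group.

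\bparagraph{A blocked iteration}
Suppose that no piece of $[u,v]$ is good. Each piece violates one of at most $K$ right conditions and one of at most $K$ left conditions. So at least $L/K^2$ pieces violate the same two conditions. The right end points of every $4r^2$-th such piece give a set $Z$ of $N_{K-2}(n)$ vertices.

Let $(A,B)$ be the violated right condition, with positions $j<i$. Between any $x_j<x_{j+1}$ in $Z$ lie at least $4r^2=\eps^{-2}$ of the chosen pieces. Summing over them gives, for all tuples from $Z$,
\[
A(x_{j+1})-A(x_j)\ge\eps^{-1}\big(B(v)-B(x_{j+1})\big)\ge\eps^{-1}\big(B(x_{i+1})-B(x_i)\big).
\]
Thus on $Z$ the last term of some group is at most $\eps$ times another term of that group. Symmetrically, the same holds for the first term of some group. These two terms are distinct. They cannot bound each other in this way, since terms are positive and $|Z|\ge r+2$.

Delete both terms. Each is at most $\eps$ times a surviving term of its group, and the excess has dropped by two. For $K=1$ this is impossible. For $K\ge2$ the reduced groups are settled on some $n$-subset of $Z$, and then so are the original groups.
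\end{proof}

Lemma~\ref{lem:peel} gives $\log N_1(n)=O(n)$, $\log N_2(n)=O(n\log n)$, and in general $\log N_K(n)=O(g_K(n))$. Applying Lemma~\ref{lem:group} to the $m$ functions in turn produces a family of excess at most $(r-2)m$. Theorem~\ref{thm:upper} follows.

\section{Matching constructions}\label{sec:lower}
\begin{theorem}\label{thm:lower}
Let $r\ge3$, $d,m\ge1$, and $K=(r-2)m$.
\begin{itemize}
\item[(a)] There are $r$-uniform hypergraphs of complexity $(1,1,m)$ on $2^{\Omega(g_K(n))}$ vertices with no homogeneous set of size $n$.
\item[(b)] If $r$ is even or $m=1$, then $R_r^{d,1,m}(n,n)=2^{\Theta(g_K(n))}$.
\item[(c)] If $r\ge5$ is odd, then $\log R_r^{d,1,m}(n,n)=\Omega(n^{K/2-\min(m,3r)/2})$.
\end{itemize}
\end{theorem}

We construct examples on the line in which the relevant sets have size $O(n)$. Rescaling $n$ then gives the theorem.

\bparagraph{Set up}
Fix $p\ge1$ and $b\in\{2,n\}$, and let $B=4n$. A \emph{level} is an integer $\lambda=\sum_{t=1}^p\lambda_tB^{2(p-t)+2}$ with all $\lambda_t\in\{0,\dots,n-1\}$. The \emph{scale} $\scl(\lambda,\mu)$ is the least $t$ with $\lambda_t\ne\mu_t$, or $p+1$ if $\lambda=\mu$. Put $o_t:=B^{2(p-t)+1}$ for $0\le t\le p$. For $\lambda\ge\mu$, summing a geometric series gives
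\begin{equation}\label{eq:scale}
\lambda-\mu>2o_t\ \text{ if }\scl(\lambda,\mu)\le t,\qquad \lambda-\mu\le o_t/4\ \text{ if }\scl(\lambda,\mu)>t.
\end{equation}
The vertices are the $b^{n^p}$ numbers $\sum_\lambda a_\lambda M^\lambda$ with digits $a_\lambda\in\{0,\dots,b-1\}$, where $M$ is sufficiently large. Let $\delta(x,y)$ be the largest level at which $x$ and $y$ differ. For $x<y<z$ we have $M^{\delta(x,y)}/2\le y-x\le2bM^{\delta(x,y)}$ and $\delta(x,z)=\max(\delta(x,y),\delta(y,z))$. For a tuple $(x_1,\dots,x_r)$ write $\delta_i=\delta(x_i,x_{i+1})$.

Our linear functions are specified by a \emph{center} $c\in\{1,\dots,r-1\}$ and by \emph{resolutions} $\tau(i)\in\{0,\dots,p\}$ of the other positions. The resolutions strictly decrease as $i$ moves away from $c$. Put $o(i)=o_{\tau(i)}$ for $i\ne c$, put $o(c)=0$, and let
\[
F=\sum_{i=1}^{r-1}(-1)^iM^{i/r-o(i)}(x_{i+1}-x_i).
\]
The \emph{score} of position $i$ is $\delta_i-o(i)+i/r$. Scores differ by at least $1/r$. Hence for large $M$ the sign of $F$ is $(-1)^w$, where the \emph{winner} $w$ is the position with the highest score.

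\begin{observ}\label{obs:winner}
\begin{itemize}
\item[(1)] Let $i\ne c$, and let $j$ be its neighbor on the side of $c$. Then $i$ loses to $j$ unless $\delta_i>\delta_j$ and $\scl(\delta_i,\delta_j)\le\tau(i)$.
\item[(2)] For any $i,j$ with $\delta_i>\delta_j$, position $i$ beats $j$ if $i=c$ or $\scl(\delta_i,\delta_j)\le\tau(i)$.
\item[(3)] Let $\delta_1\le\dots\le\delta_{r-1}$. Call $i>c$ \emph{active} if $\scl(\delta_{i-1},\delta_i)\le\tau(i)$. The winner is the last active position, or $c$ if no position is active.
\end{itemize}
\end{observ}
Parts (1) and (2) follow from \eqref{eq:scale}, as $o_t\ge8$ and $o_{t+1}\le o_t/64$. For (3), part (1) excludes every inactive position other than $c$, and by (2) an active position beats all earlier ones.

We call $\scl(\delta_{i-1},\delta_i)$ the \emph{step at} $i$. The sequence of the $r-2$ steps is the \emph{pattern} of the tuple.

\begin{lemma}\label{lem:config}
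There is $C=C(r,p)$ such that every set $X$ of more than $Cn$ vertices satisfies one of the following.
\begin{itemize}
\item[(i)] $X$ contains blocks $Z_1<\dots<Z_r$, each of size at least $r$, such that $\delta(x,x')<\delta(x,y)$ whenever $x,x'$ lie in one block and $y$ lies in another.
\item[(ii)] There are scales $u<v$, with $v\le p$ if $b=2$, such that every pattern in $\{u,v\}^{r-2}$ is realized by a tuple from $X$. Either all these tuples have non-decreasing $\delta_i$, or all have non-increasing $\delta_i$.
\end{itemize}
\end{lemma}
\begin{proof}
A \emph{cluster} is the set of all elements of $X$ that agree with a given element above a given height. Clusters form a rooted tree under inclusion, with singletons as leaves. Call a cluster \emph{big} if it has at least $r$ elements. If there are $r$ disjoint big clusters, then (i) holds.

Otherwise, fewer than $r$ chains starting at the root cover the big clusters. The maximal small clusters partition $X$, so at least $|X|/r^2$ of them are children of members of one chain. At least half of these lie on the same side of the lowest member of the chain, where its own children count as lying on the right. By symmetry, assume that this is the right side. Pick one element from each, obtaining $y_1<y_2<\cdots$.

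The level $\delta(y_a,y_{a+1})$ is the level that separates the children of the chain member from which $y_{a+1}$ was picked. Hence these levels form a non-decreasing sequence. Each value occurs at most $b-1$ times, since a run of equal values requires distinct digits at that level. Moreover, any $r-1$ entries of the sequence are the $\delta_i$ of some tuple.

Arrange the entries in a tree. The nodes at depth $t\le p$ are their prefixes $(\lambda_1,\dots,\lambda_t)$, and the leaves at depth $p+1$ are the entries themselves. Each node has at most $n$ children. Call a node \emph{wide} if it has at least $r$ children, and \emph{heavy} if its subtree contains a wide node.

Suppose that each node has fewer than $rp$ heavy children. Then there are $O(1)$ heavy nodes, and the subtree of any other node has at most $r^{p+1}$ leaves. This gives $|X|=O(n)$.

So some node, at depth $u-1$, has $rp$ heavy children. Some $r$ of them have wide nodes of one common depth $v-1\ge u$ in their subtrees. If $b=2$, nodes at depth $p$ are not wide, so $v\le p$. We obtain $r$ consecutive classes of $r$ entries each, with scale $v$ inside a class and scale $u$ between classes. These realize all patterns.
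\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) Let $p=\lceil K/2\rceil$. Take $b=n$ if $K$ is even and $b=2$ if $K$ is odd, so that there are $2^{g_K(n)}$ vertices. The function with center $c$ and \emph{base} $q$ has $\tau(i)=q+r-i$ for $i>c$ and $\tau(i)=q+i$ for $i<c$. For each $0\le j<\lfloor m/2\rfloor$ take two functions with base $j(r-2)$, one with center $1$ and one with center $r-1$. If $m$ is odd, add a function with center $\lfloor r/2\rfloor$ and base $\lfloor m/2\rfloor(r-2)$. The resolutions to the right of the centers are then exactly $1,\dots,p$, and those to the left are exactly $1,\dots,\lfloor K/2\rfloor$.

Apply Lemma~\ref{lem:config} to a set $X$ with $|X|>Cn$. In case (i), consider the function with $\tau(c+1)=p$. For $w\in\{c,c+1\}$, take $w$ points from $Z_1$ and $r-w$ points from $Z_2$. Then $\delta_w$ is the strict maximum, so $w$ wins by Observation~\ref{obs:winner}(2).

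In case (ii) we have $u\le\lfloor K/2\rfloor$, so resolution $u$ occurs on both sides. By symmetry, assume that the $\delta_i$ are non-decreasing. Take the function with $\tau(i)=u$ for some $i>c$. For the constant pattern $u$ its winner is $i$. If the step at $i$ is changed to $v$, its winner is $i-1$. In both cases some function takes both signs on $X$.

(b) The upper bound is Theorem~\ref{thm:upper}. For $m=1$ the lower bound follows from (a), with the positive tuples as edges. For even $r$, use the functions from (a) and declare a tuple an edge if at least one winner is even. By (a), every $X$ with $|X|>Cn$ contains an edge. It remains to find a tuple in $X$ whose winners are all odd. Note that an even center can only be $c=r/2$, and then $\tau(c+1)=p$.

In case (i), take $x_1\in Z_1$, take $x_{2a},x_{2a+1}\in Z_{a+1}$ for $1\le a<r/2$, and take $x_r\in Z_{r/2+1}$. Then $\delta_i<\delta_{i-1}$ and $\delta_i<\delta_{i+1}$ for every even $i$. An even non-center loses by Observation~\ref{obs:winner}(1), and an even center loses to $c+1$ by part (2).

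In case (ii), the reflection $i\mapsto r-i$ preserves both the family and parity, so we may assume that the $\delta_i$ are non-decreasing. Take step $u$ at odd positions and step $v$ at even positions. If an even $i$ is active, then $\tau(i+1)=\tau(i)-1\ge v-1\ge u$, so $i+1$ is active too. If $c$ is even, then $c+1$ is active. Hence all winners are odd.

(c) Using the construction for $r-1$ and ignoring the last vertex of each tuple gives the exponent $(r-3)m/2=K/2-m/2$. For the other bound we may assume $m\ge4$. Let $h=\lfloor m/2\rfloor-1$, $b=2$, and $p=(r-2)h-1\ge K/2-3r/2$.

Take $h$ functions with center $1$ and bases $j(r-2)-1$ for $0\le j<h$. Then exchange the resolutions $\tau_j(2)$ and $\tau_{j+1}(r-1)$, which are consecutive integers, for each $j<h-1$. Add the $h$ mirror images of these functions. Also add $x_1-2x_2+x_3$ and $x_2-2x_3+x_4$. As $b=2$, consecutive $\delta_i$ are distinct, and the last two functions reveal how they compare.

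A tuple is an edge if $\delta_1<\delta_2>\delta_3$, and a non-edge if $\delta_1>\delta_2<\delta_3$. If $\delta_1<\delta_2<\delta_3$, it is an edge when the winners of the first $h$ functions have an even sum. If $\delta_1>\delta_2>\delta_3$, use the mirror images in the same way.

Case (i) of Lemma~\ref{lem:config} yields both a tuple with $\delta_1<\delta_2>\delta_3$ and a tuple with $\delta_1>\delta_2<\delta_3$. Consider case (ii), say with increasing $\delta_i$. If $v=u+1$, then between the constant patterns $u$ and $v$ exactly one winner changes, and it changes by one.

Let $v\ge u+2$. For $2\le i\le r-2$, function $j$ has winner $i$ on the constant pattern $u$ exactly when $\tau_j(i+1)<u\le\tau_j(i)$. As $r\ge5$, we have $\tau_j(i)\le\tau_{j+1}(i+1)$, so this happens for at most one $j$. There is such a pair $(j,i)$ with $\tau_j(i)\le u+1$. Indeed, take the position of resolution $u$, unless it is position $r-1$ of some function. In that event the preceding function has $\tau(2)=u+1$ and $\tau(3)=u-1$, and we take its position $2$. Changing the step at $i$ to $v$ lowers the winner of function $j$ by one and affects no other winner. So $X$ contains both an edge and a non-edge.
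\end{proof}

\section{Asymptotics of $R_3$}\label{sec:main}
By Theorem~\ref{thm:lower}(a), homogeneous sets for triples require an exponent that grows with $m$. We now show that cliques and independent sets do not.

\begin{theorem}\label{thm:main}
If $d=1$ or $D=1$, then there is $C=C(D,m)$ such that for all $s,n\ge3$
\[
\binom{s+n-4}{s-2}<R_3^{d,D,m}(s,n)\le\binom{s+n-4}{s-2}^{C}.
\]
In particular, $R_3^{d,D,m}(s,n)\le n^{C(s-2)}$ and $R_3^{d,D,m}(n,n)=2^{\Theta(n)}$.
\end{theorem}

The lower bound is the cups--caps construction of Erd\H os and Szekeres, applied to the relation $x+z>2y$ considered in~\cite{CFPSS}. Let $P(2,n)$ and $P(s,2)$ be single points. Let $P(s,n)$ consist of $P(s-1,n)$ followed, far to its right, by $P(s,n-1)$. A clique meeting both parts has only one point on the right, and an independent set meeting both parts has only one point on the left. By induction, $P(s,n)$ has $\binom{s+n-4}{s-2}$ points, no clique of size $s$, and no independent set of size $n$.

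For the upper bound, call a $\{0,1\}$-valued function $\sigma(x,y,z)$ on increasing triples a \emph{monotone relation} if it is monotone in each variable, in a direction that does not depend on the other two variables.

\begin{lemma}\label{lem:monotone}
If $d=1$ or $D=1$, then after a refinement the edges are determined by the values of boundedly many monotone relations.
\end{lemma}
\begin{proof}
If $D=1$, write each defining function as $F=f_1(x)+f_2(y)+f_3(z)$ and refine so that all $f_i$ are monotone. Use the relations $F>0$ and $F\ge0$.

Let $d=1$. After refining, either all points coincide, which is trivial, or we may assume that they strictly increase. Fix a defining polynomial $P$. For $1\le l\le D$ let $\varphi_l(x,y)$ be the $l$-th smallest real root of $P(x,y,\cdot)$. Put $\varphi_l(x,y)=0$ if there is no such root or if that polynomial vanishes identically.

A \emph{break point} of $\varphi_l(\cdot,y)$ is a point having no neighborhood on which the function is continuous and either constant or strictly monotone. By the monotonicity theorem and uniform finiteness for semi-algebraic families~\cite{vdD}, the number of break points is bounded in terms of $D$. Color each pair $x<y$ by the following data:
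\begin{itemize}
\item whether $P(x,y,\cdot)$ vanishes identically and, if not, its number of real roots and its signs on the complementary intervals;
\item for each $l$, the number of break points of $\varphi_l(\cdot,y)$ below $x$, and whether $x$ is a break point or the function is increasing, decreasing, or constant near $x$;
\item for each $l$, the same data for $\varphi_l(x,\cdot)$ at $y$.
\end{itemize}
There are boundedly many colors. By Tarski--Seidenberg quantifier elimination, with the coefficients of $P$ as parameters, the color classes are semi-algebraic of bounded complexity. Refine to a monochromatic set by Proposition~\ref{prop:graphs}.

For $x<x'<y$ in this set, $x$ and $x'$ lie in one interval free of break points of $\varphi_l(\cdot,y)$. So $\varphi_l$ is monotone in its first variable, in the direction given by the color. The same holds for its second variable. The relations $z>\varphi_l(x,y)$ and $z\ge\varphi_l(x,y)$ are therefore monotone, and they determine the sign of $P$. Repeat this for each polynomial.
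\end{proof}

Complementing if necessary, assume that every relation is non-decreasing in $z$. Call it \emph{forward} if it is also non-decreasing in $x$. We identify the $N$ vertices with $0,\dots,N-1$.

\begin{lemma}\label{lem:forward}
A monotone relation that is not forward is constant on some set of at least $\sqrt N/4$ vertices.
\end{lemma}
\begin{proof}
Let $\ell=\lfloor\sqrt N\rfloor$. Mark $y$ if $\sigma(x,y,z)=1$ for all $x\le y-\ell$ and $z\ge y+\ell$. Since $\sigma$ is non-increasing in $x$, an unmarked $y$ has $\sigma(x,y,z)=0$ for all $x>y-\ell$ and $z<y+\ell$. Take $\ell$ disjoint runs of $\ell$ consecutive vertices. If some run has no marked vertex, then $\sigma=0$ on it. Otherwise $\sigma=1$ on a set formed by one marked vertex from every second run.
\end{proof}

The next lemma replaces the iteration of Section~\ref{sec:upper}. Its cost is polynomial in the number $t$ of blocks, and when this cost is large, one relation disappears on the blocks. A triple is \emph{transversal} if it meets three different blocks.

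\begin{lemma}\label{lem:blocks}
Suppose that $k\ge1$ forward relations are given on $N\ge E_0:=(512k^2)^4$ vertices. Then there are blocks $Y_1<\dots<Y_t$, with $t\ge3$ and all $|Y_a|\ge N/t^{20}$, such that the following hold.
\begin{itemize}
\item[(1)] All relations equal $1$ on $(x,y,z)$ if $x,y$ lie in one block and $z$ lies in a later block. All equal $0$ if $y,z$ lie in one block and $x$ lies in an earlier block.
\item[(2)] Each relation is constant on each product $Y_a\times Y_b\times Y_c$ with $a<b<c$.
\item[(3)] Either $t\le E_0$, or some relation takes the same value on all transversal triples.
\end{itemize}
\end{lemma}
\begin{proof}
Let $E_i=E_0^{2^i}$ and $\ell_i=N/E_i$. Call $y$ \emph{$i$-good} if every relation satisfies
\begin{align*}
\sigma(x,y,z)&=1\quad\text{whenever } y-x\le\ell_{i+1}\text{ and }z-y\ge\ell_i,\\
\sigma(x,y,z)&=0\quad\text{whenever } y-x\ge\ell_{i}\text{ and }z-y\le\ell_{i+1}.
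\end{align*}
This holds vacuously once $\ell_{i+1}<1$. The \emph{index} of $y$ is the least $i\ge0$ for which $y$ is $i$-good. Some index $i$ is shared by at least $N/2^{i+1}$ vertices, and $\ell_i\ge1$ for this index. If $i\ge1$, each of these vertices violates one of the $2k$ conditions for being $(i-1)$-good. We thus find a set $Z$ of at least $\theta N$ vertices of index $i$, where $\theta=1/(2^{i+2}k)$, which all violate the same condition if $i\ge1$. Put $E=E_{\max(i-1,0)}$. Then
\begin{equation}\label{eq:E}
\sqrt E\ge(512k^2)^{2^i}\ge2^{i+9}k^2=128k/\theta .
\end{equation}

Cut $[0,N)$ into half-open \emph{windows} of length $E\ell_i$. This length is $\ell_{i-1}$ if $i\ge1$ and $N$ if $i=0$. Choose a window with at least $\theta E\ell_i$ elements of $Z$, and cut it into $E$ cells of length $\ell_i$. A cell contains at most $2\ell_i$ vertices. Therefore at least $\theta E/4$ cells contain at least $\theta\ell_i/2$ elements of $Z$ each. Keep $t_0\ge\theta E/8$ pairwise non-adjacent cells of this kind.

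Cut each kept cell into subcells of length $\ell_{i+1}$, and let its block be the largest intersection of a subcell with $Z$. Each block has at least $\theta\ell_{i+1}/2\ge N/E^5$ elements. Distances inside a block are less than $\ell_{i+1}$, and distances between blocks exceed $\ell_i$. As all elements of $Z$ are $i$-good, (1) holds.

If $i=0$, there are at most $E_0$ blocks. Let $i\ge1$, and suppose that the common violation is of the first kind, for a relation $\sigma$. Then every $y\in Z$ has $x,z$ with $y-x\le\ell_i$, $z-y\ge\ell_{i-1}$, and $\sigma(x,y,z)=0$. A transversal triple $(x',y,z')$ has $x'<x$ and $z'<z$. Since $\sigma$ is forward, $\sigma(x',y,z')=0$. A violation of the second kind gives the value $1$ in the same way. So (3) holds.

It remains to secure (2) by discarding blocks. Call $a<b<c$ \emph{mixed} for $\sigma$ if $\sigma$ takes both values on $Y_a\times Y_b\times Y_c$. Let $\eta=1$ if $\sigma$ is non-decreasing in $y$, and $\eta=-1$ otherwise. The triples $(a,b,c)$ and $(a+j,b+\eta j,c+j)$ with $j\ge1$ cannot both be mixed. Indeed, we can pass from any triple of vertices in the first product to any triple in the second by moving $z$, then $y$, then $x$, and no move decreases $\sigma$. Hence a mixed triple is determined by $c-a$ and $b-\eta c$. There are thus at most $2kt_0^2$ mixed triples over all relations.

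Keep each block independently with probability $(4kt_0)^{-1/2}$, and delete one block from every surviving mixed triple. In expectation at least $\frac14\sqrt{t_0/k}$ blocks remain. By \eqref{eq:E}, some outcome leaves $t\ge E^{1/4}\ge512$ blocks. Finally, $N/E^5\ge N/t^{20}$.
\end{proof}

For a non-empty vertex set $X$, let $\omega(X)$ and $\alpha(X)$ be the sizes of its largest clique and its largest independent set. A set of at most two vertices counts as both. Define
\[
W(X):=\binom{\omega(X)+\alpha(X)-2}{\omega(X)-1}.
\]
This quantity is monotone under inclusion, and $W(X)\ge2$ when $|X|\ge2$.

\begin{lemma}\label{lem:W}
For every $k$ there is $C_k$ such that $|X|\le W(X)^{C_k}$ whenever the edges on $X$ are determined by $k$ monotone relations.
\end{lemma}
\begin{proof}
We use induction on $k$, and for fixed $k$ induction on $N=|X|$. If $k=0$, then $X$ is a clique or is independent, so $W(X)\ge N$ and we can take $C_0=1$.

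Let $k\ge1$, and put $C'=\max(C_{k-1},\log E_0)$ and $C_k=20(C'+3)$. The claim is immediate for $N<E_0$. If some relation is not forward, then Lemma~\ref{lem:forward} gives $N\le16W(X)^{2C'}\le W(X)^{C_k}$. Otherwise take the blocks of Lemma~\ref{lem:blocks}, and let $Q=\{q_1,\dots,q_t\}$ with $q_a\in Y_a$. By property (3),
\begin{equation}\label{eq:Q}
|Q'|\le W(Q')^{C'}\quad\text{for all non-empty }Q'\subseteq Q.
\end{equation}
It suffices to find a block with
\begin{equation}\label{eq:gain}
W(X)\ge t^{1/(C'+3)}\,W(Y_a),
\end{equation}
since then $N\le t^{20}|Y_a|\le t^{20}W(Y_a)^{C_k}\le W(X)^{C_k}$.

Property (1) describes two kinds of triples, and each kind consists entirely of edges or entirely of non-edges. As $W$ is unchanged by complementing the hypergraph, assume that the triples with two vertices in one block and the third in a \emph{later} block are edges. We distinguish two cases.

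\bparagraph{The triples of the second kind are edges}
Choose $a$ minimizing $v:=\omega(Y_a)$, and let $u=\omega(Q)$. Replace each vertex of a largest clique of $Q$ by a largest clique of its block. By (1) and (2) the result is a clique, so $\omega(X)\ge uv$. For every $j\ge1$ we have $(1+\frac{u-1}j)(1+\frac{v-1}j)\le1+\frac{uv-1}j$. Multiplying over $1\le j\le\beta:=\alpha(X)-1$ gives
\[
W(X)\ge\binom{\beta+uv-1}{\beta}\ge\binom{\beta+u-1}{\beta}\binom{\beta+v-1}{\beta}\ge W(Q)W(Y_a).
\]
Now \eqref{eq:Q} implies \eqref{eq:gain}.

\bparagraph{The triples of the second kind are non-edges}
Let $\rho_a+1$ be the largest size of a clique of $Q$ whose first vertex is $q_a$. Let $\beta_a+1$ be the largest size of an independent set of $Q$ whose last vertex is $q_a$. By (1) and (2), in such a clique we may replace $q_a$ by any clique of $Y_a$, and in such an independent set we may replace $q_a$ by any independent set of $Y_a$. So $\omega(X)\ge\rho_a+\omega(Y_a)$ and $\alpha(X)\ge\beta_a+\alpha(Y_a)$. Concatenating lattice paths gives
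\[
W(X)\ge\binom{\rho_a+\beta_a}{\rho_a}W(Y_a).
\]
Let $H$ be the maximum of this binomial coefficient over $1<a<t$. For these $a$ we have $\rho_a,\beta_a\ge1$, and hence $\rho_a,\beta_a<H$. So there are at most $H^2$ different labels $(\rho_a,\beta_a)$.

Among the vertices with one label $(\rho,\beta)$, cliques have size at most $\rho+1$ and independent sets have size at most $\beta+1$. By \eqref{eq:Q} there are at most $H^{C'}$ such vertices. Thus $t\le H^{C'+2}+2\le H^{C'+3}$, which proves \eqref{eq:gain}.
\end{proof}

If a hypergraph has no clique of size $s$ and no independent set of size $n$, then $W(X)\le\binom{s+n-4}{s-2}$ for all vertex sets $X$. This binomial coefficient is at least $2$, so constant factors can be absorbed into its exponent. Lemmas~\ref{lem:monotone} and~\ref{lem:W} now give Theorem~\ref{thm:main}.

\begin{remark}
The conjecture in~\cite{CFPSS} is stated for all $r\ge3$, with a tower of height $r-2$ as the bound. As observed there, the case $r=3$ implies the others through an Erd\H os--Rado argument. That argument fixes the last point of a tuple, so it increases neither the dimension nor the degree. Hence the conjecture holds in every uniformity when $d=1$ or $D=1$. For example, $R_4^{1,D,m}(s,n)\le2^{n^{O(1)}}$ for fixed $s$.
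\end{remark}

\end{document}
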